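\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{step}{Step}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coker}{Coker}

\title[Koll\'ar's theorems in mixed characteristic]{Injectivity, torsion-freeness and vanishing for globally $+$-regular pairs in mixed characteristic}
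\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Koll\'ar's injectivity, torsion-freeness and vanishing theorems for globally $+$-regular pairs in mixed and positive characteristic, together with a version of Ambro--Fujino type for purely globally $+$-regular pairs.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorems 2.1 and 2.2]{Ko}, Koll\'ar described what remains of the Kodaira vanishing theorem when the line bundle is only semi-ample:

\begin{thm}[Koll\'ar]\label{char0}
Let $X$ be a smooth complex projective variety.
\begin{enumerate}
\item If $\cL$ is a semi-ample line bundle on $X$ and $0\ne s\in H^0(X,\cL^{\otimes\ell})$ with $\ell\ge1$, then multiplication by $s$ is injective on $H^i(X,\omega_X\otimes\cL^{\otimes m})$ for all $i\ge0$ and $m\ge1$.
\item If $h:X\to V$ is a surjective morphism to a projective variety, then each $R^ih_*\omega_X$ is torsion-free, and its tensor product with an ample line bundle has no higher cohomology.
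\end{enumerate}
\end{thm}

Versions with a boundary can be found in \cite{EV}. Ambro \cite{Am} and Fujino \cite{Fu} allowed the boundary to have coefficient one. In their theorems the section must not vanish on a log canonical center, and the images of these centers may be associated points of the higher direct images.

We are concerned with schemes over a local ring of residue characteristic $p>0$, such as $\mathbb{Z}_p$. Some hypothesis is necessary there, because of Raynaud's counterexample \cite{Ra} to Kodaira vanishing. Over an $F$-finite field, Gongyo and Takagi \cite[Theorem 3.1]{GT} obtained the analogue of Theorem \ref{char0} for globally $F$-regular varieties. Their argument uses the Frobenius morphism, which a scheme of mixed characteristic does not have.

The class that replaces globally $F$-regular varieties in mixed characteristic is that of globally $+$-regular schemes, defined in \cite{BMP} by the splitting of finite covers (see Definition \ref{def}, and compare \cite{TY}). Bhatt's theorems on absolute integral closures \cite{Bh2} give a vanishing theorem of Kawamata--Viehweg type on such schemes for divisors that are semi-ample and big \cite[Section 6]{BMP}. This leaves the following question, for which we know of no answer in the literature:

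\begin{ques}\label{q}
Do the theorems of Koll\'ar and of Ambro--Fujino have analogues for globally $+$-regular pairs, including those of mixed characteristic?
\end{ques}

We answer Question \ref{q} affirmatively when the boundary has at most one component of coefficient one. Without a boundary, the result reads as follows.

\begin{thm}[cf.~Theorem \ref{main}]\label{intro}
Let $R$ be an excellent local domain with a dualizing complex and of residue characteristic $p>0$. Let $X$ be a globally $+$-regular scheme, proper and surjective over $\Spec R$, and let $\cL$ be a semi-ample line bundle on $X$. Write $n$ for the dimension of the generic fiber and $\kappa$ for the Iitaka dimension of $\cL$ on it. Then, for every $m\ge1$, the $R$-module $H^i(X,\omega_X\otimes\cL^{\otimes m})$ is zero for $i\ne n-\kappa$ and torsion-free for $i=n-\kappa$. Moreover,
\[
\times s:H^i(X,\omega_X\otimes\cL^{\otimes m})\to H^i(X,\omega_X\otimes\cL^{\otimes(m+\ell)})
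\]
is injective for all $i\ge0$, $\ell\ge1$ and $0\ne s\in H^0(X,\cL^{\otimes\ell})$.
\end{thm}

Theorem \ref{main} also allows a boundary and a Weil divisor that is not $\Q$-Cartier. Higher direct images are treated in Corollary \ref{direct}. In Corollary \ref{fiber} we deduce injectivity and vanishing on the closed fiber of a globally $+$-regular scheme over a discrete valuation ring. That fiber is not assumed to be reduced or $F$-split.

The deep input of the proof is Bhatt's work, recalled in Theorem \ref{bhatt}. The idea of comparing the absolute integral closures of the source and the target of a semi-ample fibration is also his: it appears for big line bundles in the proof of \cite[Theorem 6.28]{Bh2}. The use of duality along the fibration to obtain maximal Cohen--Macaulay direct images is from \cite{GT}.

\begin{notation}
Throughout, $(R,\m)$ is an excellent local domain of residue characteristic $p>0$ with a normalized dualizing complex $\omega_R^\bullet$. It may be a field.

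Let $Z$ be an integral scheme proper over $R$. By the dimension formula, $\dim\cO_{Z,z}=\dim Z$ at every closed point $z$. We write $\omega_Z^\bullet$ for the exceptional pullback of $\omega_R^\bullet$ and put $\omega_Z=\mathcal{H}^{-\dim Z}(\omega_Z^\bullet)$. If $Z$ is normal, $K_Z$ is a Weil divisor with $\cO_Z(K_Z)\cong\omega_Z$. We set
\[
H^j_\m(Z,-)=H^j\bigl(\bR\Gamma_\m\bR\Gamma(Z,-)\bigr).
\]
The zero module counts as maximal Cohen--Macaulay.
\end{notation}

\section{Preliminaries and lemmas}

We recall the definition of global $+$-regularity and collect the facts about absolute integral closures that we need.

Let $Z$ be an integral scheme proper over $R$. Its \emph{absolute integral closure} $Z^+$ is its normalization in a fixed algebraic closure of its function field. A \emph{finite cover} of $Z$ will mean its normalization in a finite subextension. Thus $Z^+$ is the limit of the finite covers of $Z$. We identify a quasi-coherent sheaf on $Z^+$ with its direct image on $Z$. Every integral closed subscheme of $Z^+$ is an absolute integral closure of its image in $Z$.

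\begin{defi}[{\cite[Section 6]{BMP}}]\label{def}
Let $X$ be a normal integral scheme proper over $R$, and let $\Delta$ be an effective $\Q$-divisor on $X$. Let $S$ be either zero or a prime divisor with coefficient one in $\Delta$. If $S\ne0$, fix an integral closed subscheme $S^+\subset X^+$ with image $S$, and write $S'$ for its image in a finite cover $X'$ of $X$. If $S=0$, put $S^+=\emptyset$ and $S'=0$.

We say that $(X,\Delta)$ is \emph{globally $+$-regular along $S$} if
\[
\cO_X\to g_*\cO_{X'}(\lfloor g^*\Delta\rfloor-S')
\]
is a split injection of $\cO_X$-modules for every finite cover $g:X'\to X$.
\end{defi}

\begin{rem}\label{loc}
(1) For $S=0$ we simply say that $(X,\Delta)$ is \emph{globally $+$-regular}, and we omit $\Delta$ if it is zero. For $S\neq0$ such a pair is called \emph{purely globally $+$-regular} in \cite{BMP}.

(2) Let $h:X\to V$ be a surjective morphism of integral schemes proper over $R$, and let $v\in V$ be a closed point. If $(X,\Delta)$ is globally $+$-regular, then so is its base change to $\Spec\cO_{V,v}$. Indeed, every finite cover of the base change comes from the finite cover of $X$ with the same function field.
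\end{rem}

The next theorem is due to Hochster--Huneke \cite{HH} and Bhatt \cite{Bh1} in characteristic $p$, and to Bhatt \cite{Bh2} in mixed characteristic. For (1) and (2) in this generality, see \cite[Theorem 5.1]{Bh2} and \cite[Corollary 3.7]{BMP}. For (3), see \cite[Theorem 1.5]{Bh1} and \cite[Theorem 3.1]{Bh2}.

\begin{thm}\label{bhatt}\leavevmode
\begin{enumerate}
\item If $(A,\mathfrak{n})$ is an excellent local domain of residue characteristic $p$, then $H^j_{\mathfrak{n}}(A^+)=0$ for $j<\dim A$.
\item If $Z$ is integral and proper over $R$ and $\cA$ is an ample line bundle on $Z$, then $H^j_\m(Z,\cO_{Z^+}\otimes\cA^{-1})=0$ for $j<\dim Z$.
\item Let $Z\to\Spec A$ be a proper morphism of Noetherian schemes. If $p=0$ in $A$, then pullback along some finite surjection $Z'\to Z$ kills $H^i(Z,\cO_Z)$ for all $i>0$. If $A$ and $Z$ are $p$-torsion-free, then for some finite surjection $Z'\to Z$ the map
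\[
\bR\Gamma(Z,\cO_Z/p)\to\bR\Gamma(Z',\cO_{Z'}/p)
\]
factors through $H^0(Z',\cO_{Z'})/p$.
\end{enumerate}
\end{thm}

We call a map of complexes of quasi-coherent sheaves a \emph{$p$-equivalence} if $p$ acts bijectively on the cohomology sheaves of its cone. In characteristic $p$ this is the same as a quasi-isomorphism. Since $p\in\m$, a $p$-equivalence induces an isomorphism on every $H^j_\m$.

\begin{lem}\label{acyclic}
Let $h:Z\to W$ be a surjective morphism of integral schemes proper over $R$. Realize $W^+$ as the normalization of $W$ in the function field of $Z^+$, and let $h^+:Z^+\to W^+$ be the induced morphism. Then $\cO_{W^+}\to\bR h^+_*\cO_{Z^+}$ is a $p$-equivalence.
\end{lem}

\begin{proof}
We may work over an affine open subset $\Spec A$ of $W$. For each finite cover $Z'$, the ring $H^0(Z',\cO_{Z'})$ is the integral closure of $A$ in the function field of $Z'$. Hence $H^0(Z^+,\cO_{Z^+})=A^+$.

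Apply Theorem \ref{bhatt} (3) to every finite cover of $Z$ and pass to the limit. If $p=0$ in $A$, we get $H^i(Z^+,\cO_{Z^+})=0$ for $i>0$. Otherwise $A$ and $Z$ are $p$-torsion-free, and we get $\bR\Gamma(Z^+,\cO_{Z^+}/p)=A^+/p$. The long exact sequence for multiplication by $p$ then shows that $p$ is bijective on $H^i(Z^+,\cO_{Z^+})$ for $i>0$.
\end{proof}

The remaining two lemmas are standard.

\begin{lem}\label{pic}
For every $r\ge1$, multiplication by $r$ is bijective on $\Pic(Z^+)$.
\end{lem}

\begin{proof}
The $r$-th power map on $\cO_{Z^+}^\times$ is a surjection of Zariski sheaves. Its kernel is the constant sheaf of $r$-th roots of unity in the function field. This sheaf is flasque because $Z^+$ is irreducible, so its first and second cohomology groups vanish.
\end{proof}

\begin{lem}\label{duality}
Let $Z$ be integral and proper over $R$, and let $\cC$ be a coherent sheaf on $Z$. Then $H^j_\m(Z,\cC)$ is naturally the Matlis dual of $\operatorname{Ext}^{-j}_Z(\cC,\omega_Z^\bullet)$. In particular, $H^j_\m(Z,\cC)=0$ for $j>\dim\Supp\cC$.
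\end{lem}

\begin{proof}
The first assertion combines Grothendieck duality with local duality over $R$. The second follows because $\bR\mathcal{H}om(\cC,\omega_Z^\bullet)$ has no cohomology in degrees below $-\dim\Supp\cC$.
\end{proof}

\section{Main Theorem}

We now state and prove the general result. Theorem \ref{intro} is the case $\Delta=0$, $\cO_X(D)\cong\omega_X\otimes\cL^{\otimes m}$ and $E=\operatorname{div}(s)$, in which the number $\delta$ below equals $n-\kappa$.

\begin{thm}\label{main}
Let $\pi:X\to\Spec R$ be a proper surjective morphism from a normal integral scheme, and let $(X,\Delta)$ be globally $+$-regular along $S$. Let $D$ be a Weil divisor such that $M=D-K_X-\Delta$ is $\Q$-Cartier and semi-ample. Let $f:X\to Y$ be the fibration defined by $M$, and put $\delta=\dim X-\dim Y$. Then the following holds:
\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
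\item $H^i(X,\cO_X(D))=0$ for all $i\notin I$, where
\[
I=\begin{cases}
\{\delta\}&\text{if }S=0,\\
\{\delta,\ \dim S-\dim f(S)\}&\text{if }S\ne0\text{ and }f(S)\ne Y,\\
\emptyset&\text{if }S\ne0\text{ and }f(S)=Y.
\end{cases}
\]
\item If $S=0$, then every $H^i(X,\cO_X(D))$ is a torsion-free $R$-module. If $S\ne0$, then each of its associated primes is either $(0)$ or the prime ideal $\fp$ defining $\pi(S)$.
\item Let $G\sim_\Q M$ be an effective $\Q$-divisor that does not have $S$ as a component, and let $E$ be an effective Weil divisor with $\Supp E\subset\Supp G$. Then
\[
H^i(X,\cO_X(D))\to H^i(X,\cO_X(D+E))
\]
is injective for all $i$.
\item If $S=0$ and $M\sim_\Q0$, then $H^i(X,\cO_X(K_X-D))=0$ for all $i>0$, and $H^\delta(X,\cO_X(D))$ is a maximal Cohen--Macaulay $R$-module.
\end{enumerate}
\end{thm}

\begin{proof}
By the definition of $f$, the scheme $Y$ is normal and projective over $R$, and $f_*\cO_X=\cO_Y$. There are an integer $r\ge1$ and an ample Cartier divisor $H$ on $Y$ such that $rM$ is Cartier and $rM\sim f^*H$. Put $d=\dim X$, $e=\dim Y$ and
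\[
\cF=\cO_X(K_X-D).
\]
If $S\ne0$, put $T=f(S)$ and $t=\dim T$. For a sheaf $\cC$ on $X$ we abbreviate $\cC\otimes f^*\cO_Y(kH)$ to $\cC(k)$. The proof has five steps.

\begin{step}
We compare $\cF$ with a sheaf on $X^+$.
\end{step}

Consider the finite covers $g:X'\to X$ on which $g^*M$ is Cartier. They are cofinal, since we can adjoin $r$-th roots of local equations of $rM$. On such a cover,
\[
g^*\Delta=-g^*(K_X-D)-g^*M
\]
is an integral divisor. Tensor the splitting in Definition \ref{def} with $\cF$ over the regular locus of $X$, and extend it by reflexivity. We obtain a split injection
\[
\cF\to g_*\cO_{X'}(-g^*M-S').
\]
Let $\mathcal{M}$ be the line bundle on $X^+$ defined by the pullback of $M$, and let $\cI\subset\cO_{X^+}$ be the ideal of $S^+$. The colimit of the targets above is
\[
\cF^+=\cI\otimes\mathcal{M}^{-1}.
\]
Let $\Phi$ be an additive functor from quasi-coherent sheaves on $X$ to abelian groups that commutes with filtered colimits. Since $\Phi$ preserves split injections,
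\begin{equation}\tag{$*$}
\Phi(\cF)\to\Phi(\cF^+)\quad\text{is injective.}
\end{equation}

\begin{step}
We show that $\cF$ is maximal Cohen--Macaulay, and that for all $i$ and $k$,
\begin{equation}\tag{$**$}
H^{d-i}_\m(X,\cF(-k))\ \text{ is the Matlis dual of }\ H^i(X,\cO_X(D)(k)).
\end{equation}
\end{step}

Let $x\in X$ be a closed point and $A=\cO_{X,x}$. The line bundle $\mathcal{M}$ is trivial over $\Spec A$, because it comes from a finite, hence semilocal, $A$-algebra. Thus $\cF^+_x\cong\cI_x$.

If $x$ does not lie on $S$, then $\cI_x=A^+$. Otherwise there is an exact sequence
\[
0\to\cI_x\to A^+\to(\cO_{S,x})^+\to0
\]
with $\dim\cO_{S,x}=d-1$. In both cases Theorem \ref{bhatt} (1) gives $H^j_x(\cF^+_x)=0$ for $j<d$. By $(*)$, the sheaf $\cF$ is maximal Cohen--Macaulay.

It follows that
\[
\bR\mathcal{H}om(\cF,\omega_X^\bullet)\cong\mathcal{H}om(\cF,\omega_X)[d]\cong\cO_X(D)[d],
\]
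and Lemma \ref{duality} yields $(**)$. This duality is compatible with multiplication by sections of $\cO_Y(kH)$.

\begin{step}
We compute $H^j_\m(X,\cF^+(-k))$ for $k\ge0$ and prove (i).
\end{step}

Let $f^+:X^+\to Y^+$ be as in Lemma \ref{acyclic}. By Lemma \ref{pic}, there is a line bundle $\cA$ on $Y^+$ whose $r$-th power is the pullback of $\cO_Y(H)$. It descends to an ample line bundle on a finite cover of $Y$. The line bundles $(f^+)^*\cA$ and $\mathcal{M}$ have isomorphic $r$-th powers, so they are isomorphic by the same lemma. Put
\[
\cN_k=\cA^{-1}\otimes\cO_Y(-kH).
\]

If $S=0$, put $\cJ=\cO_{Y^+}$. If $S\ne0$, let $\cJ$ be the kernel of $\cO_{Y^+}\to f^+_*\cO_{S^+}$. In the latter case $\cJ$ defines an integral closed subscheme $T^+\subset Y^+$ over $T$. Being an absolute integral closure of $T$, this subscheme is the normalization of $T$ in the function field of $S^+$.

Lemma \ref{acyclic}, applied to $X\to Y$ and to $S\to T$, now shows that $\cJ\to\bR f^+_*\cI$ is a $p$-equivalence. The projection formula gives isomorphisms
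\begin{equation}\label{descend}
H^j_\m(X,\cF^+(-k))\cong H^j_\m(Y,\cJ\otimes\cN_k),
\end{equation}
again compatible with multiplication by sections of $\cO_Y(kH)$.

If $S\ne0$ and $T=Y$, then $\cJ=0$. In this case all $H^i(X,\cO_X(D))$ vanish by \eqref{descend}, $(*)$ and $(**)$, and the theorem is proved. From now on we assume that $t<e$ whenever $S\ne0$.

Set
\[
P^j_k=H^j_\m(Y,\cN_k),\qquad Q^j_k=H^j_\m(T,\cN_k|_{T^+}),
\]
with $Q^j_k=0$ if $S=0$. Apply Theorem \ref{bhatt} (2) and Lemma \ref{duality} to finite covers of $Y$ and of $T$. We find that $P^j_k=0$ for $j\ne e$ and $Q^j_k=0$ for $j\ne t$. Since $t<e$, every restriction map $P^j_k\to Q^j_k$ is zero. Hence \eqref{descend} gives exact sequences
\begin{equation}\label{ses}
0\to Q^{j-1}_k\to H^j_\m(X,\cF^+(-k))\to P^j_k\to0.
\end{equation}
By $(*)$, the group $H^j_\m(X,\cF)$ can be non-zero only if $j=e$, or if $S\ne0$ and $j=t+1$. As $d-e=\delta$ and $d-(t+1)=\dim S-\dim T$, assertion (i) follows from $(**)$.

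\begin{step}
We prove (ii) and (iii).
\end{step}

Let $k\ge0$ and $0\ne b\in H^0(Y,\cO_Y(kH))$. Put
\[
K^i(b)=\operatorname{Ker}\bigl(H^i(X,\cO_X(D))\xrightarrow{\ b\ }H^i(X,\cO_X(D)(k))\bigr).
\]
We claim:
\begin{enumerate}
\item[(a)] $K^i(b)=0$ if $S=0$, or if $S\ne0$ and $b|_T\ne0$;
\item[(b)] $\fp K^i(b)=0$ if $S\ne0$.
\end{enumerate}
Put $j=d-i$ and consider the functor
\[
\Phi(\cC)=\Coker\bigl(H^j_\m(X,\cC(-k))\xrightarrow{\ b\ }H^j_\m(X,\cC)\bigr).
\]
By $(**)$, the module $\Phi(\cF)$ is the Matlis dual of $K^i(b)$, so the two have the same annihilator. By $(*)$, it is enough to prove (a) and (b) with $\Phi(\cF^+)$ in place of $K^i(b)$.

On each finite cover of $Y$, multiplication by $b$ is injective on line bundles, and its cokernel is supported in dimension less than $e$. Lemma \ref{duality} and passage to the limit show that $b:P^e_k\to P^e_0$ is surjective. In the other degrees $P^j_0=0$. It follows from \eqref{ses} that $\Phi(\cF^+)$ is a quotient of
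\[
\Coker\bigl(b:Q^{j-1}_k\to Q^{j-1}_0\bigr).
\]
This module is zero if $S=0$, and it is killed by $\fp$ if $S\ne0$. If $b|_T\ne0$, it is zero by the same dimension argument on finite covers of $T$. This proves the claim.

For (ii), take $k=0$ and $0\ne b\in R$. If $S=0$, then (a) says that $H^i(X,\cO_X(D))$ is torsion-free. If $S\ne0$, then every associated prime is contained in $\fp$ by (a), and every non-zero associated prime contains $\fp$ by (b).

For (iii), choose $k\ge1$ so large and divisible that $krG$ is integral, $krG\sim f^*(kH)$ and $krG\ge E$. Since $f_*\cO_X=\cO_Y$, we have $krG=\operatorname{div}(f^*b)$ for some non-zero $b\in H^0(Y,\cO_Y(kH))$. If $S\ne0$, then $b|_T\ne0$, because $S$ is not a component of $G$. Multiplication by $b$ factors as
\[
\cO_X(D)\to\cO_X(D+E)\to\cO_X(D+krG)\cong\cO_X(D)(k),
\]
so (iii) follows from (a).

\begin{step}
We prove (iv).
\end{step}

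Here $Y$ is finite over $\Spec R$, so it is affine and $e=\dim R$. The line bundle $\mathcal{M}$ is torsion, hence trivial by Lemma \ref{pic}, and so $\cF^+\cong\cO_{X^+}$. By Lemma \ref{acyclic}, multiplication by $p$ is surjective on $H^i(X,\cF^+)$ for $i>0$.

Apply $(*)$ to the functor $H^i(X,-)\otimes_R R/pR$. Since $H^i(X,\cF)$ is finitely generated and $p\in\m$, Nakayama's lemma gives $H^i(X,\cF)=0$ for $i>0$.

Put $N=H^0(X,\cF)$. Then $H^j_\m(N)=H^j_\m(X,\cF)$, which vanishes for $j\ne e$ by Step 3. Thus $N$ is maximal Cohen--Macaulay. Grothendieck duality gives
\[
H^\delta(X,\cO_X(D))\cong\operatorname{Ext}^{-e}_R(N,\omega_R^\bullet),
\]
and this dual of a maximal Cohen--Macaulay module is maximal Cohen--Macaulay.
\end{proof}

Localizing on the base gives the analogue of Theorem \ref{char0} (2).

\begin{cor}\label{direct}
Let $X$ be proper and surjective over $\Spec R$, and let $(X,\Delta)$ be globally $+$-regular. Let $h:X\to V$ be a surjective $R$-morphism to an integral scheme proper over $R$, and put $\delta=\dim X-\dim V$. Let $D$ be a Weil divisor such that a positive multiple of $D-K_X-\Delta$ is Cartier and defines the pullback of a big and semi-ample line bundle on $V$. Then:
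\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $R^ih_*\cO_X(D)=0$ for $i\ne\delta$.
\item $R^\delta h_*\cO_X(D)$ is maximal Cohen--Macaulay. In particular, it is torsion-free, and it is locally free on the regular locus of $V$.
\item $H^j(V,R^ih_*\cO_X(D))=0$ for all $j>0$ and $i\ge0$.
\end{enumerate}
\end{cor}

\begin{proof}
Assertions (i) and (ii) can be checked at each closed point $v\in V$. Over $\Spec\cO_{V,v}$, the pair is globally $+$-regular by Remark \ref{loc} (2), and $D-K_X-\Delta\sim_\Q0$. So they follow from Theorem \ref{main} (i) and (iv) with base ring $\cO_{V,v}$.

By (i), we have $H^j(V,R^\delta h_*\cO_X(D))\cong H^{j+\delta}(X,\cO_X(D))$. The target of the fibration defined by $D-K_X-\Delta$ has dimension $\dim V$. Hence this group vanishes for $j>0$ by Theorem \ref{main} (i) over $R$.
\end{proof}

The Cohen--Macaulay property allows us to pass to the closed fiber.

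\begin{cor}\label{fiber}
In the situation of Theorem \ref{intro}, suppose that $R$ is a discrete valuation ring. Let $X_0$ be the scheme-theoretic closed fiber, with dualizing sheaf $\omega_{X_0}$, and put $\cL_0=\cL|_{X_0}$. Let $m,\ell\ge1$. Then $H^i(X_0,\omega_{X_0}\otimes\cL_0^{\otimes m})=0$ for $i\ne n-\kappa$. If the zero locus of $s\in H^0(X_0,\cL_0^{\otimes\ell})$ contains no irreducible component of $X_0$, then
\[
\times s:H^i(X_0,\omega_{X_0}\otimes\cL_0^{\otimes m})\to H^i(X_0,\omega_{X_0}\otimes\cL_0^{\otimes(m+\ell)})
\]
is injective for all $i$.
\end{cor}

\begin{proof}
Let $\varpi$ be a uniformizer of $R$. Let $f:X\to Y$ be the fibration defined by $\cL$, with $\cL^{\otimes r}\cong f^*\cO_Y(H)$ and $H$ ample, and let $Y_0$ be the closed fiber of $Y$. Put $\delta=n-\kappa$ and $\cG=R^\delta f_*(\omega_X\otimes\cL^{\otimes m})$.

Step 2 above, with $D=K_X$, shows that $X$ is Cohen--Macaulay. Hence $\omega_{X_0}\cong\omega_X/\varpi\omega_X$. By Corollary \ref{direct},
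\[
\bR f_*(\omega_{X_0}\otimes\cL_0^{\otimes m})\cong(\cG/\varpi\cG)[-\delta],
\]
and $\cG/\varpi\cG$ has no higher cohomology. This proves the vanishing. Since $\cG$ is maximal Cohen--Macaulay, every associated point of $\cG/\varpi\cG$ is a generic point of $Y_0$.

Theorem \ref{main} (iv), applied with $D=K_X$ over the local rings of $Y$ at closed points, gives $R^1f_*\cO_X=0$. Thus $f_*\cO_{X_0}=\cO_{Y_0}$, and $s^r=f^*b$ for a section $b$ of $\cO_Y(\ell H)|_{Y_0}$. Each component of $Y_0$ is dominated by a component of $X_0$, so $b$ vanishes at no generic point of $Y_0$. Therefore multiplication by $b$ is injective on $\cG/\varpi\cG$. Taking global sections, we see that multiplication by $s^r$ is injective on $H^\delta(X_0,\omega_{X_0}\otimes\cL_0^{\otimes m})$, and hence so is multiplication by $s$.
\end{proof}

\begin{rem}
(1) Globally $F$-regular varieties are globally $+$-regular \cite[Lemma 6.14]{BMP}, so Theorem \ref{intro} contains \cite[Theorem 1.3]{GT}. For examples in mixed characteristic, see \cite{On} on regular del Pezzo surfaces and \cite{Yo} on smooth hypersurfaces.

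(2) Both degrees in Theorem \ref{main} (i) occur, and the condition on $G$ in (iii) is needed. Let $f:X\to\mathbb{P}^n$ be the blow-up of a rational point over a field of characteristic $p$, with $n\ge2$ and exceptional divisor $S$. As $-(K_X+S)$ is ample and $S\cong\mathbb{P}^{n-1}$, the pair $(X,S)$ is globally $+$-regular along $S$ by inversion of adjunction \cite[Section 7]{BMP}. Let $H$ be a hyperplane and $D=K_X+S+(n+1)f^*H$. The sequence $0\to\cO_X(D-S)\to\cO_X(D)\to\omega_S\to0$ shows that $H^0(X,\cO_X(D))$ and $H^{n-1}(X,\cO_X(D))$ are both one-dimensional. The second group is killed by every linear form vanishing at the point.

(3) Our argument uses the splitting of all finite covers, and it uses the fibration defined by $M$. It says nothing about varieties that are only globally $F$-split, or about divisors $M$ that are only nef. We have not treated boundaries with several components of coefficient one.
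\end{rem}

\end{document}
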